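# Weyl Algebras and Exact and Modular Counting in Ordered Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu and Meng recently proved that counting perfect matchings is $\#\mathsf P$-complete under Turing reductions on monotone, unit interval, and chordal permutation graphs. We show that one structure suffices for hardness: a long path of layers in which consecutive layers are joined by nested neighborhoods. Each layer may be a clique or an independent set, and any two nonconsecutive layers may be complete or anticomplete to each other. On every class that effectively contains such paths, exact counting is $\#\mathsf P$-complete, and counting modulo any odd prime $p$ is $\mathsf{Mod}_p\mathsf P$-complete. This covers split permutation graphs, a proper subclass of the chordal permutation graphs all of whose proper hereditary subclasses are tractable. On monotone and split permutation graphs, one oracle query suffices for $\#\mathsf P$-hardness. We also obtain dichotomies for ordered partition templates, for monotone grid classes, and for permutation graphs with one forbidden induced subgraph. The proofs represent vertices by differential operators and use no interpolation.

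## 1 Introduction

The number of perfect matchings of a graph can be requested exactly or modulo a fixed integer. For bipartite graphs, Valiant [Val79] showed that the exact value is hard to compute, as is its residue modulo an odd prime. Residues modulo a fixed power of two can be computed in polynomial time on all graphs [HN18].

We ask how this picture changes when adjacency is governed by an order on the vertices. A single family of nested neighborhoods allows efficient exact counting, as on chain and threshold graphs [OUU10]. Monotone graphs link many such families in sequence. Their perfect matchings can be sampled by a simple Markov chain [DJM17], but Liu and Meng [LM26] proved that counting them is $\#\mathsf P$-complete. They proved the same for unit interval and chordal permutation graphs.

Their theorem leaves three questions. It uses a separate cancellation construction for each class, so it does not say which other ordered classes are hard. It divides by factorials and interpolation denominators, so it makes no statement about a fixed modulus. It also uses many oracle queries. Hodges and Yin [HY26] have since given a single-query reduction, but only to convex bipartite graphs, a proper superclass of the monotone graphs. We address all three questions.

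### 1.1 Main results

We use the letter graphs of Petkovšek [Pet02]. A *decoder* on $d$ letters is a matrix $D\in\{0,1\}^{d\times d}$. For a word $w=w_1\cdots w_r$ over $\{1,\dots,d\}$, the *letter graph* $G_D(w)$ has vertices $1,\dots,r$, and positions $s<t$ are adjacent exactly when $D_{w_sw_t}=1$.

We call $D$ a *path decoder* if, for $a<b$,
$$D_{ab}\ne D_{ba}\iff b=a+1 .$$
Thus order matters only between consecutive letters. The diagonal and the symmetric entries are unrestricted. A class $\mathcal C$ is *path-rich* if some algorithm, given $m$, outputs in time $\operatorname{poly}(m)$ a path decoder on $2m$ letters whose letter graphs all belong to $\mathcal C$.

Write $\operatorname{pm}(G)$ for the number of perfect matchings of $G$.

**Theorem 1.1.** *Let $\mathcal C$ be a path-rich class.*

1. *Computing $\operatorname{pm}(G)$ for $G\in\mathcal C$ is $\#\mathsf P$-complete under nonadaptive polynomial-time Turing reductions.*
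2. *For every odd prime $p$, deciding whether $\operatorname{pm}(G)\not\equiv0\pmod p$ for $G\in\mathcal C$ is $\mathsf{Mod}_p\mathsf P$-complete under polynomial-time many-one reductions.*

**Theorem 1.2.** *The following classes, and the classes of their complements, are path-rich:*

1. *monotone graphs;*
2. *unit interval graphs;*
3. *split permutation graphs;*
4. *bichain graphs.*

*On classes 1, 3, and 4, exact counting is $\#\mathsf P$-complete under polynomial-time reductions that make a single oracle query.*

Split graphs are chordal, so these theorems imply all three parts of [LM26, Theorem 1.1]. All query graphs are simple and unweighted, and the reductions supply the interval or permutation representations where applicable. We do not obtain a single-query reduction for unit interval graphs or for arbitrary path-rich classes.

The criterion is exact in three infinite families of classes. Templates and grid classes are defined in Section 8.

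**Theorem 1.3.** *In each case below, exact counting is in $\mathsf{FP}$ if the stated condition holds. Otherwise the class is path-rich, and Theorem 1.1 applies.*

1. *Graphs fitting a fixed ordered template: the link graph is a forest.*
2. *Inversion graphs of a fixed monotone grid class: the row–column graph is a forest.*
3. *Permutation graphs with no induced copy of a fixed graph $H$: the graph $H$ is an induced subgraph of $P_4$.*

### 1.2 Impact on exact and modular counting

The four classes in Theorem 1.2 are minimal hereditary classes of unbounded clique-width [Loz11, ABLS21]. With the algorithms recalled in Section 2.2, this gives a sharp boundary.

**Corollary 1.4.** *Let $\mathcal C$ be one of the four classes in Theorem 1.2. Exact counting is $\#\mathsf P$-complete on $\mathcal C$ and is in $\mathsf{FP}$ on every proper hereditary subclass of $\mathcal C$.*

Chordal permutation graphs are not minimal in this sense. They include $P_5$, which is not split, so the split permutation graphs form a proper subclass on which counting is still hard.

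Theorem 1.1 and [HN18] also settle every fixed modulus.

**Corollary 1.5.** *Let $\mathcal C$ be path-rich and fix $q\ge2$. If $q$ is a power of two, then $\operatorname{pm}(G)\bmod q$ is computable in polynomial time. Otherwise, computing it on $\mathcal C$ is $\mathsf{Mod}_p\mathsf P$-hard for each odd prime $p$ dividing $q$.*

| Work | Progress |
|---|---|
| Okamoto et al. [OUU10] | Exact hardness on chordal and chordal bipartite graphs. |
| El Maalouly–Wang [EW22] | Exact hardness on graphs partitionable into two cliques. |
| Liu–Meng [LM26] | Exact hardness on monotone, unit interval, and chordal permutation graphs, with many queries. |
| Hodges–Yin [HY26] | Exact hardness on convex bipartite graphs, with one query. |
| **This work** | Exact and modular hardness on every path-rich class, including split permutation graphs and permutation graphs partitionable into two cliques. |
| **This work** | One query on monotone, split permutation, and bichain graphs. |

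*Table 1. Hardness of counting perfect matchings in ordered and dense classes.*

### 1.3 An operator approach to ordered counting

Exchanging two neighboring letters of a word changes at most one edge of its graph. The resulting change in the matching count is a commutation relation. For a path decoder, it is the relation satisfied by the operators $u_i-u_{i-1}$ and $\partial/\partial u_i$. The count therefore depends only on the differential operator that the word represents.

Words in these operators can multiply, differentiate, and substitute neighboring variables. An eight-step identity lets two variables cross, after which a short program computes any permanent.

It remains to read off the answer despite the arbitrary symmetric entries of the decoder. Modulo $p$, the operators generate a full matrix algebra. We place the program between two words of rank one, so that the symmetric entries affect only a scalar factor. A determinant identity lets us keep this factor nonzero. For the single-query theorem, divided powers allow one word to work modulo many primes at once.

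### 1.4 Further context

The idea of running a computation inside an ordered matching instance is due to Liu and Meng, whose normalized transfers also act by substituting neighboring linear forms. We use none of their lemmas. Multiplying linear forms to obtain a permanent is familiar from linear optics [Aar11].

The connection between normal ordering and rook numbers is classical; see [Var05]. So is the matrix structure of the Weyl algebra in characteristic $p$ [Rev73]. Lemma 5.2 is a hafnian form of a congruence of Glynn [Gly98]. We prove the versions we need.

Path decoders describe the grids of Brignall and Cocks [BC23] in which consecutive columns are joined by half graphs. Path-richness is a graph analogue of the long path property of Jelínek, Opler, and Pekárek [JOP21]. Their dichotomy for pattern matching [JOP20] is the source of the idea of unwinding a cycle into a path in Section 8.

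### 1.5 Organization

Section 2 fixes notation and states the results we cite. Section 3 passes from words to operators, and Section 4 gives the program for the permanent. Sections 5 and 6 contain the modular and single-query reductions. Section 7 treats the classes of Theorem 1.2, and Section 8 proves the dichotomies.

## 2 Preliminaries

### 2.1 Graphs and decoders

The *inversion graph* of a set of points in the plane, with distinct first coordinates and distinct second coordinates, joins two points when their two coordinates are ordered oppositely. These graphs are the *permutation graphs*, and the bipartite ones are the *monotone graphs*. A *unit interval graph* is the intersection graph of a family of intervals of length one. A graph is *split* if its vertices can be partitioned into a clique and an independent set. A *bichain graph* is a bipartite graph in which each side is a union of two sets, each having nested neighborhoods.

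Put $\operatorname{pm}_D(w)=\operatorname{pm}(G_D(w))$. A *block* is a set of consecutive positions carrying the same letter. Every permutation of a block is an automorphism of $G_D(w)$.

We name the letters $x_i=2i-1$ and $y_i=2i$ for $1\le i\le m$. A path decoder is *triangular* if
$$D_{y_iy_j}=0\ \text{ for all }i,j,\qquad D_{y_ix_i}=1\ \text{ for all }i,\qquad D_{y_ix_j}=0\ \text{ for }j<i .$$

### 2.2 Counting complexity and cited results

The class $\mathsf{Mod}_p\mathsf P$ consists of the languages $\{z:f(z)\not\equiv0\pmod p\}$ with $f\in\#\mathsf P$. Inputs to a problem on $\mathcal C$ are promised to belong to $\mathcal C$. Membership of our problems in $\#\mathsf P$ and $\mathsf{Mod}_p\mathsf P$ is immediate. We use the following results.

* The permanent of a $0/1$ matrix is $\#\mathsf P$-complete, even under single-query reductions [Val79, Zan91, BH93]. For each odd prime $p$, deciding whether it is nonzero modulo $p$ is $\mathsf{Mod}_p\mathsf P$-complete [Val79]; see also [GS16].
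* Perfect matchings can be counted in polynomial time on every class of bounded clique-width [MRAG06]. A suitable decomposition can be found in polynomial time [OS06].
* Every proper hereditary subclass of the monotone or unit interval graphs [Loz11], or of the split permutation or bichain graphs [ABLS21], has bounded clique-width.
* For fixed $k$, the residue $\operatorname{pm}(G)\bmod 2^k$ is computable in polynomial time [HN18].

## 3 Words and differential operators

Fix a path decoder $D$ on $2m$ letters.

**Lemma 3.1.** *For words $U,V$, letters $a,b$, and an odd prime $p$,*
$$\operatorname{pm}_D(UabV)-\operatorname{pm}_D(UbaV)=(D_{ab}-D_{ba})\operatorname{pm}_D(UV),\tag{1}$$
$$\operatorname{pm}_D(Ua^pV)\equiv0\pmod p.\tag{2}$$

*Proof.* The two graphs in (1) differ at most in the edge between the two displayed positions. Perfect matchings using that edge correspond to perfect matchings of $G_D(UV)$.

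For (2), rotate the block $a^p$ cyclically. Since $p$ is odd, every perfect matching pairs some vertex of the block with a vertex outside it. A nontrivial rotation changes the partner of that outside vertex. Hence all orbits have size $p$. ∎

On polynomials in $u_1,\dots,u_m$, with $u_0=0$, define
$$X_i=\text{multiplication by }u_i-u_{i-1},\qquad Y_i=\partial/\partial u_i .$$
In the list $X_1,Y_1,X_2,Y_2,\dots,X_m,Y_m$, consecutive operators $A,A'$ satisfy $AA'-A'A=-1$, and all other pairs commute.

Choose signs by $\varepsilon_1=1$ and $\varepsilon_a\varepsilon_{a+1}=D_{a+1,a}-D_{a,a+1}$. Let $\rho(a)$ be $\varepsilon_a$ times the $a$th operator in the list. Then
$$\rho(a)\rho(b)-\rho(b)\rho(a)=D_{ab}-D_{ba}\qquad\text{for all }a,b.\tag{3}$$
For a word, put $\rho(w)=\rho(w_1)\cdots\rho(w_r)$, so the rightmost letter acts first.

For an odd prime $p$, these operators also act on
$$R=\mathbb F_p[u_1,\dots,u_m]/(u_1^p,\dots,u_m^p),$$
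where $X_i^p=Y_i^p=0$. Let $\omega=\prod_iu_i^{p-1}$. In $R$ we have
$$\omega f=f(0)\,\omega,\qquad Y_1^{p-1}\cdots Y_m^{p-1}\,\omega=(-1)^m,\tag{4}$$
the second identity by Wilson's theorem.

**Lemma 3.2.**

1. *On the algebra of operators on $\mathbb Q[u_1,\dots,u_m]$ generated by the $X_i$ and $Y_i$, there is a linear functional $\Phi$ with $\Phi(\rho(w))=\operatorname{pm}_D(w)$ for every word $w$.*
2. *On $\operatorname{End}(R)$ there is a linear functional $\Phi_p$ with $\Phi_p(\rho(w))=\operatorname{pm}_D(w)\bmod p$ for every word $w$.*

*Proof.* Extend $\operatorname{pm}_D$ linearly to the free algebra on the letters. By (1) and (3), both $\operatorname{pm}_D$ and $\rho$ factor through the quotient by the relations $ab-ba=D_{ab}-D_{ba}$. This quotient is spanned by the words
$$x_1^{\alpha_1}\cdots x_m^{\alpha_m}y_1^{\beta_1}\cdots y_m^{\beta_m}.$$
Over $\mathbb Q$, their images $\pm X^\alpha Y^\beta$ are linearly independent. Thus $\rho$ is injective on the quotient, which proves part 1.

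Over $\mathbb F_p$, (2) lets us impose $a^p=0$ as well. The resulting quotient has dimension at most $p^{2m}=\dim\operatorname{End}(R)$. It therefore suffices to show that $\rho$ maps it onto $\operatorname{End}(R)$.

The image contains multiplication by $u_i$, which equals $X_1+\dots+X_i$. By (4), it contains the map $\Pi:f\mapsto f(0)$. For exponents less than $p$, the operator $u^\alpha\Pi Y^\beta$ sends $u^\beta$ to $(\prod_i\beta_i!)\,u^\alpha$ and kills all other monomials. These operators span $\operatorname{End}(R)$. ∎

## 4 A program for the permanent

### 4.1 Operations on neighboring variables

Let $N$ be odd, and take coefficients in $\mathbb Z/N$. For variables $u,v$, put $\delta=u-v$. Every polynomial has a unique expansion $f=\sum_e\delta^ef_e$ with all $f_e$ free of $u$. For a scalar $\lambda$, define
$$T^{u,v}_\lambda f=f_0+\lambda\delta f_1 .$$
Thus $T_0^{u,v}$ is the substitution $u:=v$. If $f$ is *affine in $u$*, meaning of degree at most one in $u$, then $T_\lambda^{u,v}$ is the substitution $u:=\lambda u+(1-\lambda)v$.

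A *program* maintains an ordered list of variables and a polynomial in them. It starts with the empty list and the polynomial $1$. Its steps are:

* insert a new variable anywhere, or delete a variable that does not occur;
* multiply by the difference of two neighboring variables;
* differentiate with respect to a variable;
* apply $T^{u,v}_\lambda$, where $u,v$ are neighbors in either order.

Suppose the list never has more than $m$ entries. Store it in $u_1,u_2,\dots$, in order. An insertion or deletion shifts the later variables by one place. Each such move is an application of $T_0$ whose target variable does not occur. A program of $\ell$ steps therefore becomes a product of at most $m\ell$ *basic operators*
$$\pm X_i,\qquad Y_i,\qquad T_\lambda^{u_i,u_{i\pm1}}.$$

To express $T_\lambda$ by words, we will use $\Gamma_k=\frac1{k!}\partial_u^k\,\delta^k$. Over the integers,
$$\Gamma_k(\delta^ef_e)=\binom{e+k}{k}\delta^ef_e .\tag{5}$$
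When $u=u_i$, we have $\partial_u=Y_i$, and $\delta$ acts as $X_i$ or $-X_{i+1}$. Hence $k!\,\Gamma_k=\pm\rho(w)$ for a word $w$ of length $2k$.

### 4.2 Crossing two variables

**Lemma 4.1.** *Suppose $u,v$ are neighbors and the current polynomial is affine in each of them. Ten steps, using one temporary variable, exchange the roles of $u$ and $v$.*

*Proof.* Insert $g$ so that $g,u,v$ are consecutive. Put $\alpha=u-g$ and $\beta=v-g$. The polynomial is a combination of $1,\alpha,\beta,\alpha\beta$ with coefficients free of $u,v$. The operators
$$\mathsf A_\lambda=T_\lambda^{u,g},\qquad \mathsf B_\lambda=T_\lambda^{v,u},\qquad \mathsf C_\lambda=T_\lambda^{u,v}$$
are linear over these coefficients and fix $1$. They act as follows.

* $\mathsf A_\lambda$ kills $\alpha^2$. On polynomials affine in $\alpha$, it substitutes $\alpha:=\lambda\alpha$.
* $\mathsf B_\lambda$ sends $\beta^2$ to $\alpha^2+2\lambda\alpha(\beta-\alpha)$. On polynomials affine in $\beta$, it substitutes $\beta:=(1-\lambda)\alpha+\lambda\beta$.
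* On polynomials affine in $\alpha$, $\mathsf C_\lambda$ substitutes $\alpha:=\lambda\alpha+(1-\lambda)\beta$.

Apply the following operators from top to bottom. Each row gives the current images of $\alpha$, $\beta$, and $\alpha\beta$.

| Operator | $\alpha$ | $\beta$ | $\alpha\beta$ |
|---|---|---|---|
| $\mathsf B_{1/2}$ | $\alpha$ | $(\alpha+\beta)/2$ | $(\alpha^2+\alpha\beta)/2$ |
| $\mathsf A_1$ | $\alpha$ | $(\alpha+\beta)/2$ | $\alpha\beta/2$ |
| $\mathsf C_2$ | $2\alpha-\beta$ | $\alpha$ | $\alpha\beta-\beta^2/2$ |
| $\mathsf A_{1/2}$ | $\alpha-\beta$ | $\alpha/2$ | $(\alpha\beta-\beta^2)/2$ |
| $\mathsf B_1$ | $\alpha-\beta$ | $\alpha/2$ | $(\alpha^2-\alpha\beta)/2$ |
| $\mathsf A_2$ | $2\alpha-\beta$ | $\alpha$ | $-\alpha\beta$ |
| $\mathsf B_{-1}$ | $\beta$ | $\alpha$ | $\alpha\beta-2\alpha^2$ |
| $\mathsf A_1$ | $\beta$ | $\alpha$ | $\alpha\beta$ |

The result is the original polynomial with $u$ and $v$ exchanged. It is free of $g$, which we delete. ∎

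### 4.3 Computing the permanent

**Proposition 4.2.** *Given $M\in\{0,1\}^{n\times n}$, one can construct in polynomial time a program ending with the constant polynomial $\operatorname{per}M$. It has $O(n^4)$ steps and at most $2n^2+1$ variables at any time. All its intermediate polynomials have degree at most $n$.*

*Proof.* If $M$ has a zero row or column, insert a variable and differentiate to obtain zero. Assume otherwise.

For each row $i$, choose $j$ with $M_{ij}=1$. Insert neighboring variables $z_{ij},t_{ij}$ and multiply by $z_{ij}-t_{ij}$. For every other $j'$ with $M_{ij'}=1$, do the following.

1. Insert $t_{ij'}$ next to $z_{ij}$ and substitute $z_{ij}:=2z_{ij}-t_{ij'}$.
2. Insert $z_{ij'}$ next to $z_{ij}$ and substitute $z_{ij}:=(z_{ij}+z_{ij'})/2$.

These substitutions are instances of $T_2$ and $T_{1/2}$. Together they replace $z_{ij}$ by $z_{ij}+z_{ij'}-t_{ij'}$. After all rows, the polynomial is
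$$\prod_{i=1}^n\ \sum_{j:M_{ij}=1}(z_{ij}-t_{ij}).$$

This polynomial is affine in every variable. Using Lemma 4.1 $O(n^4)$ times, reorder the list so that the variables $z_{ij}$ with the same $j$ are consecutive. Merge each such group into one variable $z_j$, using $T_0$ and deletions. Finally, differentiate once with respect to each $z_j$.

Before differentiation, the polynomial is homogeneous of degree $n$. The result is therefore its coefficient of $z_1\cdots z_n$, which is $\operatorname{per}M$. Only the $n$ multiplications increase the degree. ∎

In the next two sections we take $m=2n^2+2$.

## 5 The reduction modulo a prime

Fix an odd prime $p$ and any path decoder $D$ on $2m$ letters.

### 5.1 From programs to words

**Lemma 5.1.** *In time $\operatorname{poly}(n,p)$ one can compute a word $W$ of length $O(pn^6)$ and a scalar $c_0\in\mathbb F_p^\times$ such that $\rho(W)1=c_0\operatorname{per}M$ in $R$.*

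*Proof.* By (5), $\Gamma_{p-2}$ multiplies the terms with $e=0$ by $1$, those with $e=1$ by $-1$, and those with $2\le e<p$ by $0$. Terms with $e\ge p$ vanish in $R$, since $\delta^p=u^p-v^p$.

Given $\lambda$, choose $0\le k<p$ with $k+1\equiv-\lambda\pmod p$. Then $\Gamma_k\Gamma_{p-2}f=T_\lambda f$ in $R$ for every polynomial $f$. Both $k!$ and $(p-2)!$ are units. Hence each basic operator is a known nonzero multiple of $\rho(w)$ for a word $w$ of length less than $4p$. Substitute these words into the $O(n^6)$ basic operators of Proposition 4.2, with $N=p$. ∎

### 5.2 A rank-one word with nonzero count

For a sequence of letters $S=(a_1,\dots,a_r)$, let $\widehat S=a_1^{p-1}\cdots a_r^{p-1}$. Let $B(S)$ be the symmetric matrix over $\mathbb F_p$ whose entry $(s,t)$ is $D_{a_sa_t}$ for $s\le t$.

**Lemma 5.2.** *With $(p-2)!!=1\cdot3\cdots(p-2)$,*
$$\operatorname{pm}_D(\widehat S)\equiv\big((p-2)!!\big)^r\,\big(\det B(S)\big)^{(p-1)/2}\pmod p.$$

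*Proof.* Regard $B=B(S)$ as a bilinear form on $\mathbb F_p^r$. For a list of vectors $\xi_1,\dots,\xi_k$, sum the product $\prod B(\xi_s,\xi_t)$ over all partitions of $\{1,\dots,k\}$ into pairs $\{s,t\}$. This sum is symmetric and multilinear. It vanishes when $p$ of the vectors coincide, by the rotation argument for (2).

Evaluate the sum on a basis with each vector repeated $p-1$ times. For the standard basis, the value is $\operatorname{pm}_D(\widehat S)\bmod p$. Adding a multiple of one basis vector to another does not change the value, because each new term contains at least $p$ copies of the former vector. Scaling a basis vector by $c\ne0$ multiplies the value by $c^{p-1}=1$. Hence the value is the same for all bases.

Since $p$ is odd, $B$ has an orthogonal basis $\xi_1,\dots,\xi_r$. For this basis the value is
$$\prod_{i=1}^r (p-2)!!\;B(\xi_i,\xi_i)^{(p-1)/2}.$$
The product of the $B(\xi_i,\xi_i)$ is $\det B$ times a nonzero square, which proves the formula. ∎

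**Lemma 5.3.** *In time $\operatorname{poly}(m,p)$ one can find sequences $P,Q$ of letters from $\{y_1,\dots,y_m\}$, of total length at most $m$, such that $\det B(P,x_1,\dots,x_m,Q)\ne0$.*

*Proof.* Start with the empty sequence, whose determinant is one. Suppose $S=(P,x_1,\dots,x_k,Q)$ has nonzero determinant, and $P,Q$ use only $y_1,\dots,y_k$. Write $x=x_{k+1}$ and $y=y_{k+1}$. Consider the three extensions
$$(P,x_1,\dots,x_k,x,Q),\qquad(P,x_1,\dots,x_k,x,y,Q),\qquad(P,y,x_1,\dots,x_k,x,Q).$$

The letter $y$ is not consecutive to any of $x_1,\dots,x_k$. Indexed by letters, the last two matrices therefore differ only in the entries $(x,y)$ and $(y,x)$, and there by $\pm1$. The Schur complements of $B(S)$ in the three matrices have the form
$$(a),\qquad\begin{pmatrix}a&b\\b&c\end{pmatrix},\qquad\begin{pmatrix}a&b\pm1\\b\pm1&c\end{pmatrix}.$$
If $a\ne0$, the first is nonsingular. If $a=0$, the other two have determinants $-b^2$ and $-(b\pm1)^2$, which cannot both vanish. Select a nonsingular extension by Gaussian elimination and continue. ∎

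### 5.3 The oracle reduction

**Proposition 5.4.** *Given $M$, $p$, and $D$, one can compute in time $\operatorname{poly}(n,p)$ a word $w$ of length $O(pn^6)$ and a scalar $c\in\mathbb F_p^\times$ such that*
$$\operatorname{pm}_D(w)\equiv c\operatorname{per}M\pmod p .$$

*Proof.* Let $\Omega=x_1^{p-1}\cdots x_m^{p-1}$ and $\Omega'=y_1^{p-1}\cdots y_m^{p-1}$. In $R$,
$$u_{i-1}^{p-1}(u_i-u_{i-1})^{p-1}=u_{i-1}^{p-1}u_i^{p-1}\qquad(i\ge2).$$
The signs $\varepsilon_a$ occur to even powers, so $\rho(\Omega)$ is multiplication by $\omega$. By (4), $\rho(\Omega'\Omega)f=(-1)^mf(0)$. With $W$ and $c_0$ from Lemma 5.1, we obtain the operator identity
$$\rho(\Omega\,W\,\Omega'\,\Omega)=(-1)^mc_0\operatorname{per}M\cdot\rho(\Omega).$$

Take $P,Q$ from Lemma 5.3 and set $w=\widehat P\,\Omega\,W\,\Omega'\,\Omega\,\widehat Q$. Applying $\Phi_p$ to $\rho(w)$ gives
$$\operatorname{pm}_D(w)\equiv(-1)^mc_0\,\operatorname{pm}_D(\widehat P\,\Omega\,\widehat Q)\,\operatorname{per}M\pmod p .$$
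By Lemmas 5.2 and 5.3, the coefficient of $\operatorname{per}M$ is nonzero and can be computed from a determinant. ∎

*Proof of Theorem 1.1.* Compute a path decoder on $2m$ letters whose graphs belong to $\mathcal C$. For fixed $p$, the map $M\mapsto G_D(w)$ proves part 2.

For part 1, apply Proposition 5.4 to each of the first $n^2$ odd primes. These primes are polynomially bounded in $n$, and their product exceeds $n!\ge\operatorname{per}M$. One query per prime and the Chinese remainder theorem recover $\operatorname{per}M$. ∎

*Remark.* If suitable decoders exist but cannot be computed efficiently, the same reductions work with the decoder supplied as polynomial-size advice.

## 6 A single exact query

**Theorem 6.1.** *Given $M\in\{0,1\}^{n\times n}$ and a triangular path decoder $D$ on $2m$ letters, one can compute in polynomial time a word $w$ and integers $C\ne0$ and $N>n!$ such that $C$ divides $\operatorname{pm}_D(w)$ and*
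$$\operatorname{pm}_D(w)/C\equiv\operatorname{per}M\pmod N .$$

Choose the least $K\ge2n+4$ for which the product $N$ of the primes in $(K/2,K]$ exceeds $n!$. The prime number theorem gives $K=O(n\log n)$. Throughout this section, $q$ ranges over these primes. Each is odd and satisfies $q>n$ and $q^2>K$.

Put $Y_i^{(k)}=Y_i^k/k!$. Let $\mathcal H$ be the ring generated by all $X_i$ and $Y_i^{(k)}$. It preserves $\mathbb Z[u_1,\dots,u_m]$ and contains multiplication by every integer polynomial.

### 6.1 Running the program modulo $N$

**Lemma 6.2.** *In polynomial time one can construct a product $H$ of operators $\pm X_i$ and $\pm Y_i^{(k)}$, with $k\le K$, such that $H(1)\equiv\operatorname{per}M\pmod N$ coefficientwise.*

*Proof.* Let $\mu=\prod_q(q-1)$. Each factor is even and less than $K$, so it is not divisible by an odd prime exceeding $K/2$. Hence $\mu$ is a unit modulo $N$.

The prime $q$ divides $\binom{e+q-1}{e}$ for $1\le e\le n$, and it divides $\binom{e+q-2}{e}$ for $2\le e\le n$. By (5), on polynomials of degree at most $n$,
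$$\prod_q\Gamma_{q-1}\equiv T_0,\qquad\prod_q\Gamma_{q-2}\equiv T_\mu\pmod N.\tag{6}$$
Also, $\Gamma_1=T_2$ on polynomials affine in the variable being acted on.

These three operations simulate any $T_\lambda^{u,v}$. First apply $T^{u,v}_\mu$, which makes the polynomial affine in $u$. It remains to substitute $u:=\nu u+(1-\nu)v$, where $1\le\nu\le N$ and $\nu\mu\equiv\lambda\pmod N$.

Insert $v'$ between $u$ and $v$. Suppose the substitution made so far is $u:=cu+(1-c)v'$, where initially $c=1$. Applying $T_2^{u,v'}$ replaces $c$ by $2c$, and applying $T_2^{v',u}$ replaces $c$ by $2c-1$. The polynomial remains affine in each of $u,v'$. We reach $c=\nu$ in $O(\log N)$ such steps. Finally apply $T_0^{v',v}$ and delete $v'$.

Make this replacement throughout the program of Proposition 4.2. It needs one extra variable. Pass to basic operators, and substitute (6) and $\Gamma_1$ for the operators $T_0$, $T_\mu$, and $T_2$ that remain. ∎

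### 6.2 A common starting operator for all primes

Define
$$F_i=\prod_qY_i^{(q^2-1)}X_i^{\,q^2-1},\qquad F=F_1F_2\cdots F_m .$$
By (5), the factors of $F_i$ belonging to different primes commute.

**Lemma 6.3.** *We have $\Phi(\mathcal H)\subseteq\mathbb Z$ and $\Phi(F)=1$. Moreover, $Y_j^{(k)}F\in N\mathcal H$ for all $j$ and all $1\le k\le K$.*

*Proof.* A product of generators of $\mathcal H$ equals $\pm\rho(w)/\prod k!$, where the numbers $k$ are the lengths of disjoint blocks of $y$-letters in $w$. The product of the symmetric groups on these blocks acts on the perfect matchings of $G_D(w)$. Since $D$ is triangular, every $y$-vertex is matched to an $x$-vertex, and the group fixes all $x$-vertices. The action is therefore free, so $\prod k!$ divides $\operatorname{pm}_D(w)$. This proves integrality.

In the word for $F$, the letters $x_i$ and $y_i$ occur equally often. A $y_i$-vertex is adjacent only to $x_j$-vertices with $j\ge i$. By descending induction on $i$, every perfect matching pairs the $y_i$-vertices with the $x_i$-vertices. Within $F_i$, a $y_i$-vertex is adjacent exactly to the later $x_i$-vertices. Working from right to left, each $y_i$-block must be matched to the block immediately after it. The count is thus the product of the normalizing factorials. All exponents $q^2-1$ are even, so no sign arises and $\Phi(F)=1$.

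For the last assertion, $Y_j^{(k)}$ commutes with $F_1,\dots,F_{j-1}$. Fix $q$ and move its factor to the front of $F_j$. Then
$$Y_j^{(k)}Y_j^{(q^2-1)}=\binom{q^2-1+k}{k}Y_j^{(q^2-1+k)} .$$
Since $1\le k<q^2$, adding $k$ to $q^2-1$ in base $q$ produces a carry. By Kummer's theorem, $q$ divides the binomial coefficient. Hence $Y_j^{(k)}F\in q\mathcal H$ for every $q$. Distinct primes are coprime, so $Y_j^{(k)}F\in N\mathcal H$. ∎

*Proof of Theorem 6.1.* Identify an integer polynomial $f$ with multiplication by $f$. For $k\le K$, the Leibniz rule and Lemma 6.3 give
$$Y_i^{(k)}\circ f\circ F=\sum_{j=0}^k\big(Y_i^{(j)}f\big)\circ Y_i^{(k-j)}F\equiv\big(Y_i^{(k)}f\big)\circ F\pmod{N\mathcal H}.$$
The analogous identity for $X_i$ is an equality. Apply these identities to the factors of the operator $H$ from Lemma 6.2, from right to left. We obtain
$$HF\equiv H(1)\circ F\equiv\operatorname{per}M\cdot F\pmod{N\mathcal H}.$$

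By Lemma 6.3, $\Phi(HF)$ is an integer congruent to $\operatorname{per}M$ modulo $N$. Finally, $HF=\rho(w)/C$, where $w$ is an explicit word of polynomial length and $C$ is a known signed product of factorials. ∎

## 7 Monotone, unit interval, and split permutation graphs

*Proof of Theorem 1.2.* For a word of length $r$, give position $t$ the parameter $\theta=t/(r+1)\in(0,1)$. We represent each position by a point or an interval that depends on its letter and parameter.

**Monotone graphs.** Represent a position with letter $a$ by the point
$$(\lfloor a/2\rfloor+\theta,\ \lceil a/2\rceil+\theta).$$
Points with the same letter form no inversion. Neither do points whose letters differ by at least two. For letters $a$ and $a+1$, one coordinate is larger for $a+1$, while the other is ordered by $\theta$. These points form an inversion exactly when the letter $a+1$ occurs first.

The inversion graph is therefore $G_D(w)$, where $D_{a+1,a}=1$ and all other entries are zero. It is bipartite by the parity of the letters. This is a triangular path decoder.

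**Unit interval graphs.** Use the interval $[a+\theta,\ a+\theta+1]$. Intervals with the same letter meet, and those whose letters differ by at least two do not. Intervals with letters $a$ and $a+1$ meet exactly when $a+1$ occurs first. This gives the path decoder with $D_{aa}=D_{a+1,a}=1$ and all other entries zero.

**Split permutation graphs.** Represent the letters by
$$x_j:\ (-1)^j\,(2j-1+\theta,\ -2j-\theta),\qquad y_i:\ (-1)^{i+1}(2i+1+\theta',\ 2i+\theta'),$$
where $\theta,\theta'$ are the parameters of the two positions. The $x$-points form a decreasing sequence and hence a clique. The $y$-points form an increasing sequence and hence an independent set.

Negating all points preserves inversions, so in comparing $x_j$ with $y_i$ we may take the sign of the $x_j$-point to be positive. If $i\equiv j\pmod2$, the $y_i$-point lies to its left. Otherwise, the $y_i$-point lies above it. The two points are therefore adjacent exactly when
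$$2i+\theta'<2j+\theta\quad(i\equiv j),\qquad\qquad 2i+2+\theta'<2j+\theta\quad(i\not\equiv j).\tag{7}$$
The decoder is
$$D_{x_ix_j}=1,\qquad D_{y_iy_j}=0,\qquad D_{y_ix_j}=\mathbf 1_{\{j\ge i\}},\qquad D_{x_jy_i}=\mathbf 1_{\{j\ge i+2\}}.$$
Its asymmetric pairs are $\{y_i,x_i\}$ and $\{y_i,x_{i+1}\}$, so it is a path decoder. It is triangular.

**Bichain graphs.** In the last decoder, change every $D_{x_ix_j}$ to zero. By (7), the $x$-vertices whose indices have a fixed parity have nested neighborhoods. The same holds for the $y$-vertices. The decoder remains triangular.

Complementing every entry of a path decoder gives a path decoder for the complementary graphs. This proves all the path-richness assertions. The single-query assertions follow from Theorem 6.1, because $0\le\operatorname{per}M<N$. ∎

## 8 Templates and grid classes

An *ordered template* has finitely many *bags*, each declared to be a clique or an independent set. Each pair of bags $i,j$ is declared complete, anticomplete, or a *link*. A link carries two signs $s_{ij},s_{ji}$. The *link graph* has the bags as vertices and the links as edges.

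A graph *fits* the template if its vertices can be partitioned into possibly empty, linearly ordered sets $V_i$ that respect the declarations. For a link, this means that as $v$ runs through $V_i$, its neighborhood in $V_j$ weakly grows if $s_{ij}=1$ and weakly shrinks if $s_{ij}=-1$. Partitions of this kind were studied by Alecu and Lozin [AL21].

A *monotone grid class* is specified by a matrix with entries in $\{0,1,-1\}$. It consists of the permutations whose plots can be divided into a grid of cells that are empty, increasing, or decreasing, as the corresponding entries prescribe. Its *row–column graph* has a vertex for each row and column, and an edge for each nonzero entry.

### 8.1 Forests

For grid classes, the next lemma also follows from [AABRV13, ALWZ18]. We give one argument for both settings.

**Lemma 8.1.** *If the link graph or row–column graph is a forest, the corresponding graph class has bounded clique-width.*

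*Proof.* We use the fact that two linear orders agreeing on the intersection of their domains have a common extension.

For a link $\{i,j\}$, reverse the bag orders as necessary so that neighborhoods shrink along $V_i$ and grow along $V_j$. The two orders can then be interleaved so that $u\in V_i$ and $v\in V_j$ are adjacent exactly when $u$ precedes $v$. Process the links of each tree outward from a root. Each new link shares at most one bag with the earlier links. After reversing its interleaving if necessary, we can merge it into the order already constructed. Unlinked bags are placed arbitrarily. In the final order, adjacency of an earlier vertex to a later one depends only on their bags.

For a grid class, order the points of each row vertically and those of each column horizontally. On a cell, these two orders agree or are opposite. Process the rows and columns outward in the forest. Each meets the earlier ones in at most one nonempty cell, so the same merging procedure applies. Adjacency of an earlier point to a later one then depends only on their cells.

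In both cases we obtain a letter graph on a fixed number $k$ of letters. Adding its vertices in order, with one spare label, shows that its clique-width is at most $k+1$. ∎

### 8.2 Cycles

**Lemma 8.2.** *If the link graph or row–column graph contains a cycle, the corresponding graph class is path-rich.*

*Proof.* Given signs $e_0,\dots,e_{\ell-1}$, indexed modulo $\ell$, define
$$o_1=1,\qquad o_{a+1}=e_ao_a,\qquad \xi_a(\theta)=o_a(a+\theta),\qquad h(\xi)=\xi+\operatorname{sgn}\xi .$$
The function $h$ is increasing. On $(0,1)$, the functions $\xi_a$ are strictly monotone, have disjoint intervals as their ranges, and satisfy
$$e_a\,h(\xi_a(\theta))=\xi_{a+1}(\theta).\tag{8}$$
Positions in a word receive parameters $\theta$ as in Section 7.

For a template, choose a chordless cycle of links on bags $0,\dots,\ell-1$, and put $e_i=-s_{i,i+1}s_{i+1,i}$. Place a position with letter $a$ in bag $a\bmod\ell$, with key $\xi_a(\theta)$. Order each bag by its keys. Join a vertex of key $\xi$ in bag $i$ to a vertex of key $\xi'$ in bag $i+1$ when
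$$s_{i,i+1}\,h(\xi)+s_{i+1,i}\,\xi'>0 .$$
All other adjacencies follow the declarations. The resulting graph fits the template.

For letters $a,b$ with parameters $\theta,\theta'$, equation (8) turns the left side into
$$s_{i+1,i}\big(\xi_b(\theta')-\xi_{a+1}(\theta)\big).$$
Its sign is determined by $a,b$ unless $b=a+1$. In that case it reverses with the order of the two positions. This defines a path decoder.

For a grid class, let $Z_0,\dots,Z_{\ell-1}$ be the rows and columns along a cycle. Let $e_i$ be the entry in the cell $Z_i\cap Z_{i+1}$. Give every row a vertical coordinate and every column a horizontal coordinate, each ranging over $(-2m-2,\,2m+2)$. Place a position with letter $a$ in $Z_a\cap Z_{a+1}$, with coordinate $\xi_a(\theta)$ in $Z_a$ and coordinate $\xi_{a+1}(\theta)$ in $Z_{a+1}$.

By (8), each cell is monotone in the prescribed direction. Points with the same letter form a clique or an independent set. For letters $a$ and $a+1$, exactly one coordinate comparison depends on the order of the positions. For letters further apart, neither does. We again obtain a path decoder.

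In both constructions, the decoder is computable in time polynomial in $m$. ∎

*Proof of Theorem 1.3.* Parts 1 and 2 follow from Lemmas 8.1 and 8.2 and the clique-width algorithm cited in Section 2.2.

For part 3, if $H$ is an induced subgraph of $P_4$, then $H$-free graphs are cographs and have clique-width at most two. Conversely, suppose that $H$ is not bipartite, not the complement of a bipartite graph, or not split. Then the $H$-free permutation graphs contain, respectively, all monotone graphs, all their complements, or all split permutation graphs. Theorem 1.2 applies in each case.

The remaining graphs $H$ have all three properties, and hence at most four vertices. On four vertices, the first two properties leave only $2K_2$, $P_4$, and $C_4$, of which only $P_4$ is split. On fewer vertices they exclude $K_3$ and its complement, and every other graph is an induced subgraph of $P_4$. ∎
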